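# Multifractal relaxation of matter waves at the Anderson mobility edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a noninteracting matter wave comes to rest in 3D disorder when its energy distribution extends across the mobility edge. An exact spectral representation, combined with the scaling theory of critical eigenstates, shows that the time-averaged central column density approaches its limit with the exponent $(D_2+1/\nu)/3\approx0.62$, where $D_2$ is the multifractal correlation dimension. This replaces the previously predicted law $t^{-0.88}\ln t$. The limit itself lies below the localized fraction. We describe the crossover with localized and mobile atoms both included, and show how to extract the localized fraction and $D_2$ from images taken without energy selection.

## I. Introduction

Interference between scattered waves can bring transport in a disordered medium to a halt [1]. In three dimensions this happens below a critical energy, the mobility edge $E_c$ [2,3]. Cold atoms expanding in laser speckle have been used to locate $E_c$, first with broad energy distributions [4–6] and recently with narrow ones [7]. Any distribution that covers $E_c$ with a finite width eventually separates into localized, critical and diffusive components, and the measured density is their sum.

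To fix ideas, take a Gaussian cloud of $N$ atoms with rms width $\sigma$ per axis and energy distribution $A(E)$. Its localized fraction is

$$f_{\rm loc}=\int_{-\infty}^{E_c}dE\,A(E),\tag{1}$$

so that measuring $f_{\rm loc}$ locates $E_c$. A convenient proxy is the central column density $n^\perp(t)=\int dz\,n(0,0,z,t)$ in units of $n_0^\perp=N/2\pi\sigma^2$. Müller, Delande and Shapiro (MDS) [8], building on Skipetrov *et al.* [9], showed that it converges very slowly. They found a decay $t^{-1/\nu}$, where $\nu$ is the localization length exponent, up to a time $t_2\propto\sigma^3$, followed by

$$n^\perp(t)/n_0^\perp-f_{\rm loc}\sim t^{-(2+1/\nu)/3}\ln(t/t_2).\tag{2}$$

Two approximations enter Eq. (2). The localized atoms are taken to be frozen, and their dynamics is left as an open problem. Also, the diffusion coefficient is taken to be independent of momentum, as it still is in the self-consistent description of the latest experiment [10].

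The second approximation ignores the multifractality of critical states [11]. At the single energy $E_c$, multifractality is known to give a return probability $t^{-D_2/3}$ and a singular peak in the density profile [12–16]. It persists in eigenfunction correlations on both sides of the transition [17]. It has also been related to the energy-averaged survival probability of lattice models at their critical disorder [18]. To our knowledge, its consequences for a wave packet that straddles a mobility edge have not been derived.

Here we remove both approximations. For the normalized column density $\mathcal N(T)$, averaged over times of order $T$, we obtain

$$\mathcal N(T)\simeq f_{\rm loc}+g\,F(T/t_2),\qquad 
F(\theta)\simeq\begin{cases}c_1\,\theta^{-1/\nu},&\theta\ll1,\\ -b+c_2\,\theta^{-a},&\theta\gg1,\end{cases}\tag{3}$$

where $g\propto\sigma^{-1/\nu}$, the constants $b,c_1,c_2$ are positive and universal, and

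$$a=\frac{D_2+1/\nu}{3}.\tag{4}$$

With $\nu\approx1.59$ and $D_2\approx1.24$ [19], one has $a\approx0.62$, against $0.88$ in Eq. (2).

Section II gives exact spectral relations and states the scaling properties that we use. These properties belong to the accepted theory of the transition but are not mathematical theorems, and Eq. (3) is conditional on them. Section III derives Eq. (3) without further approximation and draws consequences for measurements. Section IV summarizes.

## II. Spectral weights and critical scales

### A. Wave packets in isotropic disorder

We set $\hbar=1$ and consider $H=\mathbf p^2/2m+V(\mathbf r)$, with statistically homogeneous and isotropic disorder. The spectrum is taken to be pure point below $E_c$ and continuous above it. The mean density of states per volume, $\rho(E)$, is locally bounded and is continuous at $E_c$.

The atoms are prepared with the one-body density matrix $\phi(H)\,n_0(\mathbf r)\,\phi(H)$, where $n_0$ is the Gaussian profile. The filter $\phi\ge0$ is Lipschitz continuous, with compact support in the interior of the spectrum. The energy distribution is $A=\rho\phi^2$. We normalize it to one and assume $A_c=A(E_c)>0$. The average density is then the convolution of $n_0$ with the probability density

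$$P(\mathbf r,t)=\overline{|\langle\mathbf r|\phi(H)e^{-iHt}|\mathbf 0\rangle|^2}.\tag{5}$$

Let $\Pi_I$ project on the energies in a set $I$, and let $\mathcal T$ be the disorder-averaged trace per volume. Define

$$\mu_q(I,J)=\mathcal T\big[\Pi_I\,e^{-i\mathbf q\cdot\mathbf r}\,\Pi_J\,e^{i\mathbf q\cdot\mathbf r}\big].\tag{6}$$

This measure is nonnegative, because it is the trace of a product of two projectors. By isotropy it depends only on $q=|\mathbf q|$ and is symmetric in $I,J$. Completeness gives $\mu_q(I,\mathbb R)=\int_I\rho\,dE$. The Fourier transform of Eq. (5) is

$$\hat P(q,t)=\int\mu_q(dE,dE')\,\phi(E)\phi(E')\cos[(E-E')t].\tag{7}$$

We study the average over exponentially distributed hold times,

$$\mathcal N(T)=\int_0^\infty\frac{dt}{T}\,e^{-t/T}\,\frac{n^\perp(t)}{n_0^\perp}.\tag{8}$$

This turns a power $t^{-a}$ with $a<1$ into $\Gamma(1-a)T^{-a}$, so our exponents can be compared directly with Eq. (2). Let $P_T$ be the same average of $P$. Integrating along $z$, in real space and in Fourier space, gives

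$$\mathcal N(T)=\int d\mathbf r\,e^{-r_\perp^2/2\sigma^2}P_T(\mathbf r)\tag{9}$$

and

$$\mathcal N(T)=\left\langle\int\mu_{s/\sigma}(dE,dE')\,\frac{\phi(E)\phi(E')}{1+(E-E')^2T^2}\right\rangle .\tag{10}$$

The brackets average over the transverse momentum $s=q\sigma$:

$$\langle h\rangle=\int_0^\infty ds\,s\,e^{-s^2/2}h(s),\qquad\langle s^p\rangle=2^{p/2}\,\Gamma(1+p/2).\tag{11}$$

Three exact statements follow.

First, every pair of energies contributes to Eq. (10) with a positive sign. Hence $\mathcal N(T)$ decreases to a limit $\mathcal N_\infty$, which is the weight on the diagonal $E=E'$. Relaxation of the localized atoms cannot cancel that of the mobile ones. This separation into elastic and inelastic weight is familiar from Ref. [20].

Second, isotropy lets us replace the Gaussian in Eq. (9) by its angular average, which vanishes at large $r$. By Wiener's theorem, only the point spectrum then survives the long-time average:

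$$\mathcal N_\infty=\int d\mathbf r\,e^{-r_\perp^2/2\sigma^2}\,\overline{\sum_\alpha\phi(E_\alpha)^2|\langle\mathbf r|\Pi_\alpha|\mathbf 0\rangle|^2}\;<\;f_{\rm loc}.\tag{12}$$

Here $\Pi_\alpha$ are the eigenprojectors. The inequality holds because the same integral without the Gaussian equals $f_{\rm loc}$.

Third, define the energy-resolved correlator $C(q,E,T)\in[0,1]$ by

$$\rho(E)\,C(q,E,T)\,dE=\int_{E'}\frac{\mu_q(dE,dE')}{1+(E-E')^2T^2}.\tag{13}$$

In Eq. (10), write $2\phi(E)\phi(E')=\phi(E)^2+\phi(E')^2-[\phi(E)-\phi(E')]^2$. The last term contributes at most $T^{-2}\max|\phi'|^2\int_{{\rm supp}\,\phi}\rho\,dE$ in magnitude. Therefore, uniformly in $\sigma$,

$$\mathcal N(T)=\left\langle\int dE\,A(E)\,C(s/\sigma,E,T)\right\rangle+O(T^{-2}).\tag{14}$$

For a sudden quench or a radio-frequency transfer, Eq. (14) is the usual long-wavelength approximation [8,10]. Our results apply to those preparations to the extent that it holds.

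We split $C=C_\infty+\delta C$, where $C_\infty$ is the limit $T\to\infty$. Then $\delta C\ge0$, and by Eq. (12) $C_\infty$ vanishes above $E_c$.

### B. Scaling in the critical interval

Let $W$ be the half width of the critical interval and $\epsilon=(E-E_c)/W$. The correlation length and, just above $E_c$, the diffusion coefficient are

$$\xi=l\,|\epsilon|^{-\nu},\qquad D_E\simeq(l^2/\tau)\,\epsilon^\nu.\tag{15}$$

We normalize $\xi$ by the metallic relation $\xi=1/(\pi\rho_cD_E)$, with $\rho_c=\rho(E_c)$, so that $\tau=\pi\rho_cl^3$. The length explored at criticality in a time $T$ is $L=l(T/\tau)^{1/3}$. The scaling variables are

$$Q=qL,\qquad x=\epsilon\,(L/l)^{1/\nu},\qquad X=\max(1,|x|^\nu)=\max(1,L/\xi).\tag{16}$$

The anomalous energy window of Refs. [8,9] is $|x|<1$. We assume four properties, in which $K\ge1$ is a constant.

**(i) One-parameter scaling** [2,11]. For $L/l\to\infty$ at fixed $Q$ and $x$, $\delta C$ tends to a universal function $\mathcal G(Q,x)$. Below $E_c$, one has $1-C_\infty\le K(q\xi)^2$. For $\epsilon\to0^-$ at fixed $q\xi$, $C_\infty$ tends to a universal form factor $\chi(q\xi)$, not identically one.

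**(ii) Diffusion.** For $\epsilon\to0^+$ and $x\to\infty$ at fixed $D_Eq^2T$,

$$C\to\frac1{1+D_Eq^2T}.\tag{17}$$

**(iii) Multifractality** [3,12,13,17]. For $ql\to0$ and $Q\to\infty$ at fixed $x$,

$$Q^{D_2}\,\delta C\to\mathcal R(x),\tag{18}$$

with $\mathcal R(x)>0$ for $x>0$. This is Chalker's law $P_T(r)\propto L^{-D_2}r^{D_2-3}$ in Fourier space. The exponent is independent of $x$ because the states are critical on all scales between $l$ and $\min(L,\xi)$.

**(iv) Decay away from the window.** For $T>\tau$, $E$ in the support of $\phi$, and some $\gamma>D_2+1/\nu$,

$$\delta C\le K\left[\frac{\Theta(x)}{1+XQ^2}+X^{-\gamma}\min\Big\{1,(X/Q)^{D_2}\Big\}\right].\tag{19}$$

Equation (19) collects the known regimes in a single bound.

- Inside the window, it is $\delta C\le1$ together with the multifractal decay.
- In the metal, the first term is the diffusion pole. For $q\xi>1$, eigenfunction correlations saturate at energy differences below $1/\rho_c\xi^3$ [17]. This gives $\delta C\sim X^{-3}(q\xi)^{-D_2}$, where $q\xi=Q/X$.
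- In the insulator, relaxation at time $T$ requires a Mott pair [21] of size $r_T\sim\xi\ln X$. A state has such a partner with probability $\rho_cr_T^2\xi/T\sim X^{-3}\ln^2X$. The pair's matrix element is half the difference of two localized form factors, whose mean square is at most of order $\min\{1,(q\xi)^{-D_2}\}$.

These estimates give any $\gamma<3$, whereas we need only $\gamma>1.87$. Of the exponents, we use only that

$$\nu>1,\qquad 0<D_2<2,$$

which holds in all three Wigner–Dyson classes [19,22].

### C. Finite cloud size and crossover times

A cloud of size $\sigma\gg l$ has the two crossover times identified by MDS,

$$t_1=\tau\,\sigma^2/l^2,\qquad t_2=\tau\,\sigma^3/l^3=\pi\rho_c\sigma^3.$$

We also define

$$\theta=\frac T{t_2},\qquad\lambda=\frac L\sigma=\theta^{1/3},\qquad g=A_cW\Big(\frac l\sigma\Big)^{1/\nu}.\tag{20}$$

To leading order, $g$ is the fraction of atoms on either side of $E_c$ that have $\xi>\sigma$. Changing variables from $E$ to $x$ in Eq. (14) gives

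$$\mathcal N(T)-\mathcal N_\infty=g\,\lambda^{-1/\nu}\left\langle\int dx\,\frac{A(E)}{A_c}\,\delta C\right\rangle+O(T^{-2}),\tag{21}$$

where $\delta C$ is evaluated at $Q=s\lambda$. The remainder is negligible in all the limits below, since the leading term is always at least of order $(\tau/T)^{p}$ with some $p<1$.

To take limits inside Eq. (21), choose $\kappa$ with $\max(D_2/2,1/\nu)<\kappa<1$. Using $1/(1+u)\le u^{-\kappa}$ in Eq. (19), we find

$$\lambda^{D_2}\,\delta C\le K\left[\lambda^{D_2-2\kappa}\,s^{-2\kappa}X^{-\kappa}+s^{-D_2}X^{D_2-\gamma}\right].\tag{22}$$

The right side is integrable over $x$, because $\kappa\nu>1$ and $(\gamma-D_2)\nu>1$. Its average (11) is finite, because $2\kappa<2$ and $D_2<2$. It also decreases with $\lambda$. Dominated convergence therefore applies whenever $\lambda$ stays bounded away from zero.

## III. Central column density

Throughout this section $\sigma/l\to\infty$, and $\simeq$ means that the ratio of the two sides tends to one.

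### A. Localized plateau

By Eqs. (1) and (14),

$$f_{\rm loc}-\mathcal N_\infty=\left\langle\int_{-\infty}^{E_c}dE\,A(E)\,[1-C_\infty]\right\rangle.$$

Substitute $v=q\xi=(sl/\sigma)|\epsilon|^{-\nu}$, for which

$$|dE|=\frac W\nu\Big(\frac{sl}\sigma\Big)^{1/\nu}v^{-1-1/\nu}\,dv.$$

By (i), $1-C_\infty$ tends to $1-\chi(v)$ and is bounded by $\min(1,Kv^2)$, which is integrable with this measure. Hence

$$f_{\rm loc}-\mathcal N_\infty\simeq b\,g,\qquad
b=\frac{2^{1/2\nu}}{\nu}\,\Gamma\Big(1+\frac1{2\nu}\Big)\int_0^\infty\frac{1-\chi(v)}{v^{1+1/\nu}}\,dv>0.\tag{23}$$

The missing atoms are localized, but on scales larger than the cloud. They form the static tail $r^{-3-1/\nu}$ found in Ref. [9]. The deficit shrinks slowly with cloud size: $(l/\sigma)^{1/\nu}$ is still about $0.05$ for $\sigma=100\,l$.

### B. Critical diffusion

Consider $t_1\ll T\ll t_2$, so that $\lambda\to0$ and $t_1/T\to0$. Write $\delta C=\delta C_1+\delta C_2$, with

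$$\delta C_1=\min\left\{\delta C,\ \frac{K\,\Theta(x)}{1+XQ^2}\right\}.$$

By Eq. (19), $0\le\delta C_2\le KX^{-\gamma}$. This part includes all the localized atoms, and it contributes only $O(g\lambda^{-1/\nu})$ to Eq. (21).

In $\delta C_1$, put $x=\lambda^{-2/\nu}y$. Then $\epsilon=(t_1/T)^{1/\nu}y$ and $x^\nu Q^2=y^\nu s^2$. By (ii), $\delta C_1$ tends to $1/(1+y^\nu s^2)$ for $y>0$, and it is bounded by $K$ times this function. Since $\nu>1$, its contribution is asymptotically

$$g\,\lambda^{-3/\nu}\left\langle\int_0^\infty\frac{dy}{1+y^\nu s^2}\right\rangle=g\,\theta^{-1/\nu}\,\frac{\pi/\nu}{\sin(\pi/\nu)}\,\langle s^{-2/\nu}\rangle .$$

This dominates both $\delta C_2$ and the deficit (23). Therefore

$$\mathcal N(T)-f_{\rm loc}\simeq c_1\,g\,\theta^{-1/\nu}=c_1A_cW\Big(\frac{t_1}T\Big)^{1/\nu},\qquad
c_1=\frac{\pi\,\Gamma(1-1/\nu)}{2^{1/\nu}\,\nu\sin(\pi/\nu)}.\tag{24}$$

This confirms the intermediate law of MDS and shows that the localized atoms do not affect it at leading order.

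### C. Multifractal relaxation

Now let $T\gg t_2$, so that $\lambda\to\infty$. At fixed $s$ and $x$, we have $ql=sl/\sigma\to0$, $Q=s\lambda\to\infty$ and $A(E)\to A_c$. Property (iii) gives

$$\lambda^{D_2}\,\delta C\to s^{-D_2}\,\mathcal R(x).$$

By Eq. (22), we may take this limit inside Eq. (21). The result is

$$\mathcal N(T)-\mathcal N_\infty\simeq c_2\,A_cW\Big(\frac l\sigma\Big)^{1/\nu}\Big(\frac{t_2}T\Big)^{(D_2+1/\nu)/3},\tag{25}$$

with

$$c_2=2^{-D_2/2}\,\Gamma\Big(1-\frac{D_2}2\Big)\int_{-\infty}^{\infty}dx\,\mathcal R(x).\tag{26}$$

The integral is finite by Eq. (22). It is positive because $\mathcal R\ge0$ everywhere and $\mathcal R>0$ for $x>0$. The localized atoms, $x<0$, add to the amplitude and leave the exponent unchanged. The ratios $\sigma/l$ and $T/t_2$ may grow at any relative rate, so Eq. (25) also describes $T\to\infty$ for a fixed wide cloud.

Equation (25) is our main result, and its meaning is simple. A fraction of order $(l/L)^{1/\nu}$ of the atoms is still critical at time $T$. Each of them remains in the column with probability of order $(\sigma/L)^{D_2}$. Because $D_2<2$, this far exceeds the geometric estimate $(\sigma/L)^2$.

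The slow decay cannot be removed by changing the assumptions on the insulating side. Restrict both energies in Eq. (10) to lie above $E_c$. This region has no diagonal weight, and the discarded inelastic weight is nonnegative. What remains is the column density for the filter $\phi\,\Theta(E-E_c)$. Calling the corresponding propagator $P_T^>$, Eq. (9) yields the exact inequality

$$\mathcal N(T)-\mathcal N_\infty\ \ge\ e^{-1/2}\int_{r<\sigma}d\mathbf r\,P_T^>(\mathbf r).\tag{27}$$

The relaxation is thus no faster than the return probability of the mobile atoms. Likewise, Fatou's lemma applied to Eq. (21) gives Eq. (25) as an asymptotic lower bound, with the integral (26) restricted to $x>0$. This uses only property (iii) above $E_c$. A decay as fast as Eq. (2) is therefore excluded, for the instantaneous density as well as for its average.

We can also see how Eq. (2) arises. A momentum-independent diffusion coefficient gives $C\propto Q^{-2}$ at large $Q$, which amounts to setting $D_2=2$. The average $\langle s^{-D_2}\rangle$ then diverges logarithmically. Cutting it off at $s\sim1/\lambda$ produces

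$$T^{-(2+1/\nu)/3}\ln(T/t_2),$$

which is the MDS law. Both its exponent and its logarithm belong to this marginal value of $D_2$.

MDS predicted that the decay accelerates at $t_2$, from the exponent $0.63$ to $0.88$. We find instead $0.63$ and $0.62$. These two exponents would be equal if $\nu D_2=2$, and in the orthogonal class the product is about $1.97$. We know of no reason for exact equality.

### D. Crossover and localized fraction

At fixed $\theta$, property (i) and Eqs. (21)–(23) give

$$\mathcal N(T)=f_{\rm loc}+g\,[F(\theta)+o(1)],\qquad
F(\theta)=-b+\theta^{-1/3\nu}\left\langle\int dx\,\mathcal G(s\theta^{1/3},x)\right\rangle.\tag{28}$$

Equations (24) and (25) supply the two asymptotes of $F$, which completes the derivation of Eq. (3).

The function $F$ is strictly decreasing. Indeed, by Eq. (10), $(\mathcal N-\mathcal N_\infty)/g$ is a positive superposition of functions $1/(1+w\zeta)$, with $w>0$ and $\zeta=\theta^2$. It is analytic for ${\rm Re}\,\zeta>0$, where its modulus is bounded by its value at ${\rm Re}\,\zeta$. By Vitali's theorem, its limit $F+b$ is analytic too. A nonincreasing, nonconstant analytic function decreases strictly.

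Since $F$ runs from $+\infty$ to $-b$, it has exactly one zero, at a universal value $\theta_*$. Restoring $\hbar$, the column density passes through the localized fraction at

$$T_*\simeq\theta_*\,\pi\hbar\rho_c\,\sigma^3 .\tag{29}$$

Earlier readings overestimate $f_{\rm loc}$, as MDS warned. Later readings underestimate it, and so does an extrapolation to infinite time.

The leading bias can be removed without knowing $F$ or $\theta_*$, by a Richardson extrapolation. Blurring an image with a Gaussian of variance $(k^2-1)\sigma^2$, with $k>1$, gives exactly the image of a cloud of width $k\sigma$. The pairs $(\sigma,T)$ and $(k\sigma,k^3T)$ have the same $\theta$, and their values of $g$ differ by the factor $k^{-1/\nu}$. Making the width explicit in $\mathcal N$, Eq. (28) gives, at fixed $\theta$,

$$\frac{k^{1/\nu}\,\mathcal N(k\sigma,k^3T)-\mathcal N(\sigma,T)}{k^{1/\nu}-1}=f_{\rm loc}+o\big(T^{-1/3\nu}\big).\tag{30}$$

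Two averaged images and the known value of $\nu$ thus determine $f_{\rm loc}$ with an error asymptotically smaller than the weight of the anomalous window.

### E. Late-time images

At a distance $R$ from the axis, the column density is obtained by inserting $J_0(sR/\sigma)$ in the average (11). Since $|J_0|\le1$, the argument of Sec. III C is unchanged. Expanding $J_0$ and using Eq. (11) term by term, we find, at fixed $R/\sigma$,

$$\mathcal N(R,T)-\mathcal N_\infty(R)\simeq c_2\,g\,\theta^{-a}\;{}_1F_1\Big(1-\frac{D_2}2;\,1;\,-\frac{R^2}{2\sigma^2}\Big).\tag{31}$$

The unknown plateau cancels in the difference of two late images. The shape of this difference depends only on $D_2$, with a tail $R^{D_2-2}$. Its time dependence gives $a$, and hence $\nu$. Both exponents are therefore accessible without energy selection.

For the volume density, the weight in Eq. (11) acquires one more power of $s$, and $\sin(qr)/qr$ replaces $J_0$. The bound (22) still applies. The density at any fixed point thus relaxes with the same exponent $a$, which also replaces the exponent $(2+1/\nu)/3$ of Ref. [9].

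## IV. Summary, Outlook

We have derived the relaxation of a wave packet across the 3D mobility edge, including localized atoms and multifractality. The monotonic decay of the averaged column density and the inequalities (12) and (27) are exact. Under the scaling properties (i)–(iv), the decay has the exponent $1/\nu$ before $t_2$ and $(D_2+1/\nu)/3$ after it, with no logarithm. It ends below the localized fraction, by an amount proportional to $\sigma^{-1/\nu}$.

Observing the late regime requires a tight cloud. With the value $l^2/\tau\approx0.25\,\mu{\rm m}^2/{\rm ms}$ quoted in Ref. [8] and $l\sim1\,\mu$m, $t_2$ is of order $0.5$ s for $\sigma=5\,\mu$m and $4$ s for $\sigma=10\,\mu$m. Corrections to scaling may matter at these sizes, and we have not evaluated them. One should also keep both dimensions of the image. After integration over a second direction, the momentum integral at $E_c$ converges at large $Q$, because $D_2>1$, and the leading exponent no longer involves $D_2$. This is consistent with the success of the self-consistent theory for the linear profiles in Ref. [10].

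The universal numbers $b$, $c_2$ and $\theta_*$ remain to be computed, which will require numerical work. Residual interactions lie outside this analysis.
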